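\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem.}\ }

\newcommand{\cO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\ev}{\mathsf{ev}}

\begin{document}

\title{Functoriality of HKR isomorphisms from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\hookrightarrow Y\hookrightarrow S$ be closed embeddings of smooth schemes with compatible first order splittings. Huang proved that the three HKR isomorphisms are compatible if the Bass--Quillen class vanishes, and that this class is the obstruction for $N_{X/S}[-1]\to N_{Y/S}|_X[-1]$ to respect brackets. We give short direct proofs of both theorems. A splitting is a derivation $D$, its HKR isomorphism is the loop $a\mapsto a+dt\,Da$, and a trivialization of the Bass--Quillen class is a connection. Both theorems then reduce to the Leibniz rule. We also show that the vanishing of the class is necessary for functoriality.
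\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para For a smooth variety $X$ in characteristic zero, the Hochschild--Kostant--Rosenberg (HKR) theorem \cite{S} identifies the derived loop space $X\times^R_{X\times X}X$ with the shifted tangent bundle $\mathbb{T}_X[-1]$. The first is a group over $X$, the second is its Lie algebra \cite{K}, and the identification plays the role of the exponential map. Arinkin and C\u{a}ld\u{a}raru \cite{AC} extended it to an isomorphism
$$\NN_{X/S}[-1]\cong X\times^R_SX$$
for any closed embedding $X\hookrightarrow S$ of smooth schemes with a first order splitting. Exponential maps commute with homomorphisms of Lie groups, so one asks when these isomorphisms are functorial.

\para Huang \cite{H20} studied this question for a chain $X\hookrightarrow Y\hookrightarrow S$. The splittings of the three embeddings are given by retractions
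$$p:T_Y|_X\to T_X,\qquad q:T_S|_Y\to T_Y,\qquad \rho:T_S|_X\to T_X.$$
Let $s:X^{(1)}_Y\to X$ be the retraction of the first order neighborhood that corresponds to $p$. The relevant condition is
\begin{equation}
N^\vee_{Y/S}|_{X^{(1)}_Y}\cong s^*(N^\vee_{Y/S}|_X).\tag{$*$}
\end{equation}
Its obstruction lies in $\Ext^1(N_{X/Y}\otimes N_{Y/S}|_X,N_{Y/S}|_X)$ and is called the Bass--Quillen class. We reprove the two main results of \cite{H20}.

\para\textbf{Theorem A} (Huang). {\em Suppose that $X\hookrightarrow Y\hookrightarrow S$ are closed embeddings of smooth schemes, with first order splittings satisfying $\rho=p\circ q|_X$. Form the diagram
$$\xymatrix{
X\times^R_YX\ar[r] & X\times^R_SX\ar[r] & Y\times^R_SX\\
\NN_{X/Y}[-1]\ar[r]\ar[u]^{\cong} & \NN_{X/S}[-1]\ar[r]\ar[u]^{\cong} & \NN_{Y/S}|_X[-1]\ar[u]^{\cong}
}$$
whose columns are the isomorphisms of \cite{AC} and whose bottom row comes from the natural maps of normal bundles. Then the left square always commutes, and the right square commutes whenever $(*)$ holds.}

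\para A first order splitting also puts a bracket on the shifted normal bundle \cite{CG}. It need not satisfy the Jacobi identity, and it is called the pre-Lie bracket in \cite{H20}.

\medskip\noindent\textbf{Theorem B} (Huang). {\em For splittings as in Theorem A, the natural map $N_{X/S}[-1]\to N_{Y/S}|_X[-1]$ respects the brackets exactly when the Bass--Quillen class vanishes.}

\para\textbf{The method.} The three splittings are derivations, and their compatibility says that
$$D_{X/S}=D_{Y/S}+D_{X/Y}.$$
The HKR isomorphism attached to a derivation $D$ is the loop $a\mapsto a+dt\,Da$. In the left square of Theorem A the two loops to be compared are equal. In the right square they differ by $dt\,D_{X/Y}$. Condition $(*)$ provides a connection $\nabla$ on $N^\vee_{Y/S}$ along $D_{X/Y}$, and the substitution $1+dt\,\nabla$ removes the difference. Theorem B follows from the same identity, with $\nabla$ chosen locally.

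\para The original proof of Theorem A \cite[Section 3]{H20} is already fairly short. It relates three first order neighborhoods by a diagram of embeddings and retractions, and for each square it compares the tensor coalgebra resolutions on two of them. Here such a resolution is used once, for a single embedding, to rewrite the definition. No neighborhoods or resolutions of different embeddings are compared, and one substitution gives both squares.

The saving in length is greatest for Theorem B. Its original proof is developed in \cite[Sections 4--6]{H20}. It uses two auxiliary action maps, several identities between ideals, and a second description of the bracket through the Atiyah class. We replace all of this by one computation with the Leibniz rule.

\para\textbf{Earlier work.} The closest precedent for our proof of Theorem A is Grivaux's development \cite{Gri} of a construction of Kashiwara. Their Atiyah--Kashiwara complex is a subalgebra of the path algebra used below. Grivaux showed that it yields the isomorphism of \cite{AC}, and Lemma~\ref{loop} is a form of that comparison. He also used connections to identify the complexes attached to two splittings of one embedding. Huang \cite[Theorem B]{H23} determined exactly when two such splittings give the same HKR isomorphism. This is the case $X=X'$, $S=S'$ of Propositions~\ref{criterion} and~\ref{converse}. What we add is the use of this mechanism for maps between different embeddings, and the computation that proves Theorem B.

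Polynomial path algebras come from rational homotopy theory \cite{BG}. For the HKR theorem from the viewpoint of loops see \cite{BN,TV}. Computing an extension class from local connections goes back to Atiyah \cite{At}. No result of \cite{Gri,H20,H23} is used in our proofs.

\para\textbf{Plan of the paper.} Section 2 recalls the definitions. Sections 3 and 4 prove Theorems A and B, independently of each other. Section 5 is a complement, which proves the converse of Theorem A and gives an example.

\para\textbf{Conventions.} The ground field $k$ has characteristic zero, and derivations are $k$-linear. We usually omit pushforwards along closed embeddings. We write $\Ho(S)$ for the category of sheaves of commutative dg $\cO_S$-algebras with quasi-isomorphisms inverted. A fiber product $Y\times^R_SX$ lies over $X$ through its second factor. As in the proof in \cite{H20}, diagrams of dg schemes are taken in the derived category of dg schemes over $X$, so our statements include the algebra structures.

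\section{Background: derivations and connections}

We express the splittings by derivations and the Bass--Quillen class by connections. We also recall the definitions of the HKR isomorphism and of the bracket.

\para\textbf{Splittings.} A {\em split pair} $(X,S)$ is a closed embedding $i:X\hookrightarrow S$ of smooth schemes, with ideal $I$, together with a retraction $\varphi$ of $\mu:X\hookrightarrow X^{(1)}_S$. Put
$$C=I/I^2=N^\vee_{X/S},\qquad \Lambda=\Sym_{\cO_X}(C[1]).$$
Thus $\Lambda$, with zero differential, is the structure complex of $\NN_{X/S}[-1]$. The algebra map $\varphi^\#:\cO_X\to\cO_S/I^2$ defines a derivation
$$D=D_{X/S}:\cO_S\to C,\qquad Da=a-\varphi^\#(a|_X),$$
whose restriction to $I$ is the quotient map. The retraction $\rho:T_S|_X\to T_X$ that corresponds to $\varphi$ is characterized by $Da=da|_X-\rho^\vee d(a|_X)$ in $C\subset\Omega_S|_X$.

\para\label{defHKR}\textbf{The HKR isomorphism.} Arinkin and C\u{a}ld\u{a}raru \cite[Section 1]{AC} resolve $\cO_X$ on $X^{(1)}_S$ by the commutative dg algebra
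$$K=\bigoplus_{n\geq0}\varphi^*C^{\otimes n}[n],\qquad d\bigl(a[c_1|\cdots|c_n]\bigr)=ac_1[c_2|\cdots|c_n].$$
Here $a\in\cO_S/I^2$, $c_j\in C$, and the product is the shuffle product. They use the map of dg algebras
$$\exp:K\to\Lambda,\qquad a[c_1|\cdots|c_n]\mapsto\frac{1}{n!}\,a|_X\,c_1\cdots c_n.$$
Their isomorphism is the composite $i^*i_*\cO_X\to\mu^*\mu_*\cO_X\cong\mu^*K\to\Lambda$, where pullbacks are derived, the first arrow is the counit for $X^{(1)}_S\hookrightarrow S$, and the last arrow is induced by $\exp$. In other words, it is adjoint under $i^*\dashv i_*$ to the morphism
$$h:\ \cO_X\xleftarrow{\ \sim\ }K\xrightarrow{\ \exp\ }\Lambda\qquad\text{in }\Ho(S).$$

\para\textbf{Compatible splittings.} In the setting of Theorem A write
$$C=N^\vee_{X/S},\qquad E=N^\vee_{Y/S},\qquad F=N^\vee_{X/Y}.$$
The map $q^\vee$ splits the sequence $0\to E|_X\to C\to F\to0$, and we use it to write $C=E|_X\oplus F$. Since $\rho^\vee=q^\vee p^\vee$, adding and subtracting $q^\vee d(a|_Y)$ in the formula for $D_{X/S}$ gives
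\begin{equation}\label{sum}
D_{X/S}\,a=(D_{Y/S}\,a)|_X+D_{X/Y}(a|_Y),\qquad a\in\cO_S.
\end{equation}

\para\label{BQ}\textbf{The Bass--Quillen class.} Let $M=E|_{X^{(1)}_Y}$. By definition, the Bass--Quillen class is dual to the class $\alpha$ of the extension
$$0\to F\otimes E|_X\to s_*M\to E|_X\to0.$$
This sequence splits if $M$ is a pullback by $s$. Conversely, a splitting induces a map $s^*(E|_X)\to M$, which is an isomorphism by Nakayama's lemma. So $(*)$ holds if and only if $\alpha=0$.

By a {\em connection} we mean an additive map $\nabla:E\to F\otimes E|_X$ with
\begin{equation}\label{leibniz}
\nabla(ye)=D_{X/Y}(y)\otimes e|_X+y\,\nabla e,\qquad y\in\cO_Y,\ e\in E.
\end{equation}
Since $s^\#(y|_X)=y-D_{X/Y}(y)$, this rule says exactly that $e\mapsto e-\nabla e$ descends to an $\cO_X$-linear section $E|_X\to s_*M$. Hence a connection exists if and only if $\alpha=0$. Connections $\nabla_i$ always exist on the members of an affine open cover, and the \v{C}ech cocycle $\nabla_j-\nabla_i$ represents $\alpha$.

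\para\label{bracket}\textbf{The bracket.} For a split pair $(X,S)$, let $b_{X/S}:C\to(\Sym^2C)[1]$ be the class of the extension
$$0\to\Sym^2C=I^2/I^3\to\varphi_*(I/I^3)\to C\to0.$$
The bracket in Theorem B is the composite of $N_{X/S}^{\otimes2}\to\Sym^2N_{X/S}$ with the dual of $b_{X/S}$. The first of these maps is a split surjection. Therefore $N_{X/S}[-1]\to N_{Y/S}|_X[-1]$ respects the brackets if and only if
\begin{equation}\label{respects}
b_{X/S}\circ\iota=\Sym^2(\iota)\circ b_{Y/S}|_X,
\end{equation}
where $\iota:E|_X\to C$ is the inclusion.

\section{The proof of Theorem A}

We first write the HKR isomorphism as a loop. Both squares then follow from one substitution.

\para Let $(X,S)$ be a split pair. Let $k[t,dt]$ be the de Rham algebra of the affine line, and put $\Lambda[t,dt]=k[t,dt]\otimes_k\Lambda$. Since $D$ is a derivation and $(dt)^2=0$, the formula
$$\gamma(a)=a|_X+dt\,Da$$
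defines a ring map from $\cO_S$ to the closed elements of degree zero. We regard $\Lambda[t,dt]$ as a dg $\cO_S$-algebra through $\gamma$.\footnote{A reader who wants dg algebras in nonpositive degrees can replace $\Lambda[t,dt]$ by its truncation $\tau_{\leq0}$ throughout.} Setting $dt=0$ and $t=0$ or $t=1$ gives maps of dg $\cO_S$-algebras
$$\ev_0,\ \ev_1:\Lambda[t,dt]\to\Lambda.$$
They are quasi-isomorphisms, because $k[t,dt]$ has cohomology $k$.

\begin{Lemma}\label{loop}
The morphism $h$ of {\rm(\ref{defHKR})} is the inclusion $\cO_X\to\Lambda$ followed by $\ev_1\circ\ev_0^{-1}$.
\end{Lemma}

\begin{proof}
The map $\gamma$ kills $I^2$, and $\gamma\circ\varphi^\#$ is the inclusion of $\cO_X$. So there is an $\cO_S$-linear map
$$\Phi:K\to\Lambda[t,dt],\qquad a[c_1|\cdots|c_n]\mapsto\gamma(a)\,\frac{t^n}{n!}\,c_1\cdots c_n.$$
It is multiplicative, since the $\binom{m+n}{n}$ signed shuffles of two words of lengths $m$ and $n$ all have the same product in $\Lambda$. It commutes with $d$, since $\gamma(c_1)=dt\,c_1$ for $c_1\in I/I^2$ and hence
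$$d\Bigl(\frac{t^n}{n!}\,c_1\cdots c_n\Bigr)=\gamma(c_1)\,\frac{t^{n-1}}{(n-1)!}\,c_2\cdots c_n.$$
Finally, $\ev_0\circ\Phi$ is the composite $K\to\cO_X\to\Lambda$, and $\ev_1\circ\Phi=\exp$.
\end{proof}

\para\label{pairs} Let $(X,S)$ and $(X',S')$ be split pairs, with $X\subset X'$ and $S\subset S'$ as closed subschemes of $S'$. Primes refer to the second pair. Both squares of Theorem A have the form
\begin{equation}\label{square}
\vcenter{\xymatrix{
X\times^R_SX\ar[r] & X'\times^R_{S'}X\\
\NN_{X/S}[-1]\ar[r]\ar[u]^{\cong} & \NN_{X'/S'}|_X[-1].\ar[u]^{\cong}
}}
\end{equation}
Write $r$ for the natural maps $\cO_{X'}\to\cO_X$, $C'\to C$ and $\Lambda'\to\Lambda$. The derivations $a\mapsto D(a|_S)$ and $a\mapsto r(D'a)$ of $\cO_{S'}$ agree on $I'$. So there is a unique derivation $\delta:\cO_{X'}\to C$ with
\begin{equation}\label{delta}
D(a|_S)=r(D'a)+\delta(a|_{X'}).
\end{equation}

\begin{Proposition}\label{criterion}
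The square \eqref{square} commutes if there is an additive map $\nabla:C'\to\wedge^2C$ such that
\begin{equation}\label{leibniz2}
\nabla(xc)=\delta x\wedge r(c)+r(x)\,\nabla c,\qquad x\in\cO_{X'},\ c\in C'.
\end{equation}
\end{Proposition}

\begin{proof}
By adjunction, a morphism $\NN_{X/S}[-1]\to X'\times^R_{S'}X$ over $X$ is the same as a morphism $\cO_{X'}\to\Lambda$ in $\Ho(S')$. The two routes around the square give $h\circ r$ and $r\circ h'$, so we must show that these are equal. Put
$$\Theta(x)=r(x)+dt\,\delta x,\qquad\Theta(c)=r(c)+dt\,\nabla c.$$
The first formula is a ring map, and \eqref{leibniz2} says that $\Theta(xc)=\Theta(x)\Theta(c)$. All these elements are closed. By the universal property of the symmetric algebra, $\Theta$ extends to a map of dg $k[t,dt]$-algebras $\Lambda'[t,dt]\to\Lambda[t,dt]$. It is $\cO_{S'}$-linear, because \eqref{delta} gives
$$\Theta(\gamma'(a))=a|_X+dt\,\delta(a|_{X'})+dt\,r(D'a)=\gamma(a|_S).$$
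Since $\Theta$ agrees with $r$ modulo $dt$, the diagram of dg $\cO_{S'}$-algebras
$$\xymatrix{
\cO_{X'}\ar[r]\ar[d]_{r} & \Lambda'\ar[d]_{r} & \Lambda'[t,dt]\ar[l]_-{\ev_0}\ar[r]^-{\ev_1}\ar[d]_{\Theta} & \Lambda'\ar[d]^{r}\\
\cO_X\ar[r] & \Lambda & \Lambda[t,dt]\ar[l]_-{\ev_0}\ar[r]^-{\ev_1} & \Lambda
}$$
commutes. Its rows are $h'$ and $h$ by Lemma~\ref{loop}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The left square is \eqref{square} for $(X,Y)\subset(X,S)$. Projecting \eqref{sum} to $F$ shows that $\delta=0$, so we take $\nabla=0$.

The right square is \eqref{square} for $(X,S)\subset(Y,S)$. Now \eqref{sum} says that $\delta=D_{X/Y}$. If $(*)$ holds, then (\ref{BQ}) provides a connection $\nabla:E\to F\otimes E|_X\subset\wedge^2C$, and \eqref{leibniz} is \eqref{leibniz2}.
\end{proof}

\section{The proof of Theorem B}

We compute the left side of \eqref{respects} in the decomposition
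$$I^2/I^3=\Sym^2C=\Sym^2E|_X\ \oplus\ (F\otimes E|_X)\ \oplus\ \Sym^2F.$$

\begin{Proposition}\label{components}
We have $b_{X/S}\circ\iota=(b_{Y/S}|_X,\ \alpha,\ 0)$.
\end{Proposition}

\begin{proof}
Let $J\subset I$ be the ideal of $Y$ in $S$, and let $\pi$ be the splitting of $(Y,S)$. On each member of an affine open cover of $S$, choose an $\cO_Y$-linear section $\ell_i:E\to\pi_*(J/J^3)$ and a connection $\nabla_i$. Linearity of $\ell_i$ means that
$$\ell_i(ae)=a\,\ell_i(e)-(D_{Y/S}\,a)\cdot e,\qquad a\in\cO_S,\ e\in E.$$
Use the maps $J/J^3\to I/I^3$ and $F\otimes E|_X\subset I^2/I^3$ to form
$$m_i=\ell_i-\nabla_i:E\to I/I^3.$$
Then $m_i(e)$ reduces to $e|_X$ modulo $I^2$. By \eqref{leibniz} and \eqref{sum},
\begin{align*}
m_i(ae)&=a\,m_i(e)-\bigl((D_{Y/S}\,a)|_X+D_{X/Y}(a|_Y)\bigr)\cdot e|_X\\
&=(a-D_{X/S}\,a)\,m_i(e)=\varphi^\#(a|_X)\,m_i(e).
\end{align*}
So $m_i$ descends to an $\cO_X$-linear lift $E|_X\to\varphi_*(I/I^3)$ of $\iota$. Therefore $b_{X/S}\circ\iota$ is represented by the cocycle
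$$m_i-m_j=(\ell_i-\ell_j)|_X+(\nabla_j-\nabla_i).$$
The first term takes values in $\Sym^2E|_X$ and represents $b_{Y/S}|_X$. The second takes values in $F\otimes E|_X$ and represents $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The right side of \eqref{respects} is $(b_{Y/S}|_X,0,0)$. By Proposition~\ref{components}, it equals the left side if and only if $\alpha=0$.
\end{proof}

\para The middle component in Proposition~\ref{components} also recovers the Lie theoretic meaning of the Bass--Quillen class found in \cite[Section 5]{H20}. After dualizing, it is the action of $N_{X/Y}[-1]$ on the quotient $N_{Y/S}|_X[-1]$ of $N_{X/S}[-1]$.

\section{The converse of Theorem A}

This section is not needed for the proofs above. We show that the condition in Proposition~\ref{criterion} is necessary, and hence that $(*)$ is necessary in Theorem A. We view the components of $h$ as Yoneda products, an idea taken from \cite[Proposition 4.4]{C} and \cite[Section 4]{H23}.

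\begin{Proposition}\label{converse}
If the square \eqref{square} commutes, then a map $\nabla$ satisfying \eqref{leibniz2} exists. In particular, the right square of Theorem A commutes only if $(*)$ holds.
\end{Proposition}

\begin{proof}
Let $h_n:\cO_X\to\wedge^nC[n]$ be the components of $h$ in the derived category of $S$. The complex $K$ is spliced from the sequences
$$0\to C^{\otimes(n+1)}\to\varphi^*C^{\otimes n}\to C^{\otimes n}\to0.$$
Hence $h_2=\pm\frac12\,\eta\circ h_1$, with a sign independent of the pair, where $\eta:C\to\wedge^2C[1]$ is the class of the pushout of $\varphi^*C$ along $C^{\otimes2}\to\wedge^2C$. This pushout is $C\oplus\wedge^2C$ with the action $a(c,w)=(ac,\,aw+Da\wedge c)$.

If the square commutes, then $h_nr=rh'_n$ for all $n$. The cases $n=1,2$ give $(\eta r-r\eta')\circ h'_1=0$ on $S'$. By \eqref{delta}, the Baer difference $\eta r-r\eta'$ is the class of $C'\oplus\wedge^2C$ with the action
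$$a(c,w)=\bigl(ac,\ aw+\delta(a|_{X'})\wedge r(c)\bigr).$$
This is an extension of $\cO_{X'}$-modules. Let $\beta$ be its class on $X'$. By adjunction, $\beta$ composes to zero with the map $i'^*i'_*\cO_{X'}\to C'[1]$ adjoint to $h'_1$. That map is the HKR isomorphism followed by the projection onto a summand, so it has a section. Thus $\beta=0$, and an $\cO_{X'}$-linear splitting $c\mapsto(c,\nabla c)$ gives \eqref{leibniz2}.

For the right square of Theorem A, the component of $\nabla$ in the summand $F\otimes E|_X$ of $\wedge^2C$ is a connection. So $(*)$ holds by (\ref{BQ}).
\end{proof}

\para Here is a variant of the example in \cite[Section 6]{H20} for which the right square does not commute. Let $X=\mathbb{P}^1$ be the diagonal in $Y=\mathbb{P}^1\times\mathbb{P}^1$, split by the first projection $p_1$. Let $Y$ be the zero section in the total space $S$ of $p_2^*\cO(-1)$, split by the bundle projection, and give $(X,S)$ the composite splitting. Then $E=p_2^*\cO(1)$, $F=\Omega_X$ and $D_{X/Y}(p_2^*x)=dx$. A connection $\nabla$ as in (\ref{BQ}) would give an algebraic connection $e\mapsto\nabla(p_2^*e)$ on $\cO_{\mathbb{P}^1}(1)$. None exists, since this line bundle has nonzero degree.

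\end{document}
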